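\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\na}{\mathbb{N}}
\newcommand{\veps}{\varepsilon}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\font\eightrm=cmr8

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the existence of perfect equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet*{FKVZ} define perfect equilibrium for games with arbitrary action sets. They show that the set of perfect equilibria is non-empty and compact when the strategy profiles form a compact convex subset of a locally convex space and payoffs are continuous and multi-linear. We derive this theorem from Nash's theorem for finite games by a short covering argument: a game without a perfect equilibrium would give rise to a finite game without a mixed Nash equilibrium. The proof uses no infinite-dimensional fixed point theorem, no correspondences, and no subnets. It also shows that local convexity can be dropped from the hypotheses.
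\end{abstract}

\section{Introduction}

An equilibrium is perfect in the sense of \citet{Selten} if it survives small trembles that give positive probability to every action. With uncountably many actions there are no such trembles. \citet*{FKVZ}, henceforth FKVZ, therefore use a net of trembles, along which each possible mistake eventually has positive probability. Their main theorem (FKVZ, Thm 9) states that, under standard topological conditions, the resulting set of perfect equilibria is non-empty and compact. This note gives a simpler proof of that theorem.
\vskip6pt

{\eightrm EARLIER CONTRIBUTIONS.} \quad
The only earlier proof known to us is in Appendix F of FKVZ. It first restricts the strategy spaces by a tremble, and verifies the hypotheses of the Kakutani-Fan-Glicksberg theorem \citep{Fan,Glicksberg} for the restricted best-response correspondence. Next, for each carrier, it lets the tremble vanish, extracts a convergent subnet of fixed points, and turns these into a second convergent net of unrestricted best responses. Finally, it intersects the resulting sets of limit points over all carriers. FKVZ remark that one could also use nets indexed by carriers and tremble sizes together.
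\vskip6pt

{\eightrm HALLMARKS AND RESULTS.} \quad
The new proof differs in three respects.
\vskip6pt

{\bf [1] One tremble and one finite game}. \quad
We do not construct an equilibrium as a limit. If no profile is perfect, then compactness yields a single tremble that upsets every profile, and then a finite list of deviations that witnesses this. These deviations are the actions of a finite game that has no mixed equilibrium.
\vskip6pt

{\bf [2] Fewer tools}. \quad
The restricted strategy spaces, the best-response correspondence, the subnets, and the passage from restricted to unrestricted best responses all disappear, and so does the Kakutani-Fan-Glicksberg theorem. The one result we quote is Nash's theorem for finite games, which is itself contained in the theorem to be proved.
\vskip6pt

{\bf [3] Weaker hypotheses}. \quad
The proof works in any topological vector space (Thm \ref{thm:main}). With a different last paragraph it also covers payoffs that are continuous and merely quasi-concave in a player's own strategy (Thm \ref{thm:qc}).
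\vskip6pt

{\eightrm SETUP OF THE PAPER.} \quad
Sections \ref{sec:prelim} and \ref{sec:perfect} recall the definitions and restate perfection in terms of open sets. The proof is in Section \ref{sec:existence}. Section \ref{sec:extension} has an example and an extension, neither of which is needed for the proof. A summary follows in Section \ref{sec:conclusion}.
\vskip6pt

{\eightrm RELATED LITERATURE.} \quad
The separate ingredients are known, and our contribution is the way they are combined. Three are taken from FKVZ, and are proved again here: the local description of perfection (their Thm 5), the fact that perfect profiles are Nash equilibria (their Thm 8), and the averaging of profiles to merge carriers. Mixing in a fixed tremble goes back to \citet{Selten} and \citet{KM}. It is standard to absorb such a tremble into the payoffs; see \citet{CN} for infinite games. Covering a compact strategy space by finitely many profitable deviations is the method of \citet{NI}, who obtain Nash equilibria in this way without local convexity.
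\vskip6pt

Earlier notions of perfection for infinite games are due to, among others, \citet{SS}, \citet{Marinacci}, and \citet{BFV}. Recently, \citet{KPS} obtained finitely additive equilibria as limits of equilibria of finite restrictions of a game; see also \citet{Whitmeyer}. Limits of that kind need not be perfect (Example \ref{ex:order}).

\section{Preliminaries}\label{sec:prelim}

This section fixes terminology and states the result that we quote.
\vskip6pt

{\eightrm NETS} \quad
A \emph{directed set} is a non-empty set $I$ with a reflexive and transitive relation $\le$ under which any two elements have a common upper bound. FKVZ ask in addition that each $\alpha \in I$ has some $\beta \ne \alpha$ with $\alpha \le \beta$, and we keep this convention. A \emph{net} is a family indexed by a directed set. A property holds \emph{eventually} if it holds for all $\beta \ge \alpha$, for some $\alpha$. A net \emph{converges} to $z$ if it eventually lies in any given open set containing $z$.
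\vskip6pt

{\eightrm FINITE GAMES} \quad
In a finite game there are finitely many players, and player $i$ has a non-empty finite action set $B_i$ and a real payoff function on $\prod_j B_j$. Let $\Delta(B_i)$ be the simplex of probability distributions on $B_i$.

\begin{theorem}[\citealp{Nash}]\label{thm:nash}
In every finite game there are $p_i \in \Delta(B_i)$ such that, when the players randomize independently according to the $p_i$, no player $i$ can raise his expected payoff by switching to an action $b_i \in B_i$.
\end{theorem}

\section{Perfect equilibrium}\label{sec:perfect}

This section recalls the model and the solution concept of FKVZ, and then removes the nets from the definition.

\subsection{Strategic form games}

A \emph{strategic form game} $\Gamma = (N, A, \F, \Sigma, U)$ has a finite player set $N$. Player $i$ has a non-empty action set $A_i$, a field $\F_i$ on $A_i$ that contains the singletons, and a non-empty Hausdorff space $\Sigma_i$ of strategies. Each strategy is a finitely additive probability measure on $\F_i$. The set $\Sigma = \prod_{i} \Sigma_i$ of profiles has the product topology, and $U_i \colon \Sigma \to \re$ is the payoff of player $i$. As in FKVZ, convex combinations of profiles are the ordinary mixtures of measures, taken player by player, and \emph{multi-linear} means affine in each player's strategy separately.
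\vskip6pt

We write $(b_i \mid \rho)$ for the profile $\rho$ with its $i$-th coordinate replaced by $b_i \in \Sigma_i$. A profile $\kappa$ is a \emph{best response} to $\rho$ if
$$
U_i(\kappa_i \mid \rho) \ge U_i(b_i \mid \rho)
\quad \hbox{for all } i \in N \hbox{ and } b_i \in \Sigma_i.
$$
A \emph{Nash equilibrium} is a profile that is a best response to itself.

\subsection{The definition of perfect equilibrium}

The \emph{carrier} of a profile $\tau$ is
$\C(\tau) = \prod_{i} \{ E \in \F_i \mid \tau_i(E) > 0 \}$.
So $\C(\tau) \subseteq \C(\rho)$ says that $\tau_i(E) > 0$ implies $\rho_i(E) > 0$, for all $i$ and $E \in \F_i$. Since measures are non-negative,
\begin{equation}\label{eq:mix}
\C(\tau) \subseteq \C(\rho) \quad \hbox{if $\rho$ is a mixture in which $\tau$ has positive weight.}
\end{equation}
A net $(\sigma_\alpha)_{\alpha \in I}$ in $\Sigma$ is \emph{completely mixed} if, for each $\tau \in \Sigma$, eventually $\C(\tau) \subseteq \C(\sigma_\alpha)$.

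\begin{definition}[FKVZ, Defs 3 and 4]\label{def:perfect}
A profile $\sigma$ is \emph{perfect} if it is the common limit of two nets $(\sigma_\alpha)_{\alpha \in I}$ and $(\kappa_\alpha)_{\alpha \in I}$ in $\Sigma$, where the first net is completely mixed and each $\kappa_\alpha$ is a best response to $\sigma_\alpha$. A \emph{perfect equilibrium} is a perfect profile that is also a Nash equilibrium.
\end{definition}

\subsection{A characterization by open sets}

Say that a profile $\tau$ \emph{rules out} an open set $V \subseteq \Sigma$ if no $\rho \in V$ with $\C(\tau) \subseteq \C(\rho)$ has a best response in $V$. An open set is \emph{ruled out} if some profile rules it out.

\begin{lemma}\label{lem:open}
Let $\Sigma$ be convex. A profile $\sigma$ is perfect precisely when no open set containing $\sigma$ is ruled out.
\end{lemma}

\noindent
Proof. \quad
Let $\sigma$ be perfect, with nets as in Definition \ref{def:perfect}. For any $\tau \in \Sigma$ and any open $V \ni \sigma$, eventually $\sigma_\alpha, \kappa_\alpha \in V$ and $\C(\tau) \subseteq \C(\sigma_\alpha)$. So $\tau$ does not rule out $V$.
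\vskip6pt

Conversely, let $I$ be the set of triples $(\tau, V, m)$ with $\tau \in \Sigma$, $V \ni \sigma$ open, and $m \in \na$. Put $(\tau, V, m) \le (\tau', V', m')$ if $\C(\tau) \subseteq \C(\tau')$, $V \supseteq V'$, and $m \le m'$. By \eqref{eq:mix}, any two triples have the strict upper bound $(\frac12 \tau + \frac12 \tau', V \cap V', m + m' + 1)$, so $I$ is directed. For $\alpha = (\tau, V, m)$, since $\tau$ does not rule out $V$, we can choose $\sigma_\alpha \in V$ with $\C(\tau) \subseteq \C(\sigma_\alpha)$ and a best response $\kappa_\alpha \in V$ to $\sigma_\alpha$. By the choice of order, both nets converge to $\sigma$ and the first is completely mixed.
\hfill \qed

\section{Existence}\label{sec:existence}

The following is Theorem 9 of FKVZ, without the assumption of local convexity.

\begin{theorem}[\textbf{Existence of perfect equilibrium}]\label{thm:main}
Let $\Gamma$ be a strategic form game in which $\Sigma$ is a compact convex subset of a topological vector space, and every $U_i$ is continuous and multi-linear. Then the perfect equilibria of $\Gamma$ form a non-empty compact set.
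\end{theorem}

\noindent
Outline of the proof. \quad
Step A proves compactness. Assuming that there is no perfect equilibrium, Step B chooses the tremble, and Step C builds a finite game that contradicts Theorem \ref{thm:nash}.
\vskip6pt

\noindent
Proof. \quad
Step {\bf A.} \quad
A perfect profile is a Nash equilibrium, as we see by taking limits in $U_i(\kappa_{\alpha,i} \mid \sigma_\alpha) \ge U_i(b_i \mid \sigma_\alpha)$. So, by Lemma \ref{lem:open}, the set of perfect equilibria is the complement of the union of the open sets that are ruled out. Hence it is closed in $\Sigma$, and compact.
\vskip6pt

Step {\bf B.} \quad
Suppose that this set is empty. Then $\Sigma$ is covered by finitely many open sets $V_1, \ldots, V_m$, ruled out by profiles $\tau^1, \ldots, \tau^m$ respectively. Let $\tau = \frac1m (\tau^1 + \cdots + \tau^m)$. The set
$$
\bigl\{ (\veps, \kappa) \in [0,1] \times \Sigma \ \big| \ \hbox{no $V_k$ contains both $\kappa$ and } (1 - \veps) \kappa + \veps \tau \bigr\}
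$$
is closed, hence compact. Its projection on $[0,1]$ is compact and misses $0$, so it also misses some $\veps \in (0,1]$. Fix this $\veps$, and write $\hat\kappa = (1 - \veps) \kappa + \veps \tau$.
For every $\kappa$, some $V_k$ now contains both $\kappa$ and $\hat\kappa$, and $\C(\tau^k) \subseteq \C(\hat\kappa)$ by \eqref{eq:mix}. Since $\tau^k$ rules out $V_k$,
\begin{equation}\label{eq:none}
\hbox{no $\kappa \in \Sigma$ is a best response to $\hat\kappa$.}
\end{equation}

Step {\bf C.} \quad
Define $W_i(\kappa) = U_i(\kappa_i \mid \hat\kappa)$. This function is continuous, and $W_i(b_i \mid \kappa) = U_i(b_i \mid \hat\kappa)$ for all $b_i \in \Sigma_i$. So, by \eqref{eq:none}, the open sets $\{ \kappa \in \Sigma : W_i(b_i \mid \kappa) > W_i(\kappa) \}$, with $i \in N$ and $b_i \in \Sigma_i$, cover $\Sigma$. Finitely many of them suffice. Hence there are finite sets $B_i \subseteq \Sigma_i$, which we may take to be non-empty, such that
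\begin{equation}\label{eq:finite}
\hbox{for each $\kappa \in \Sigma$ there are $i \in N$ and $b_i \in B_i$ with } W_i(b_i \mid \kappa) > W_i(\kappa).
\end{equation}

Apply Theorem \ref{thm:nash} to the finite game with action sets $B_i$ and payoffs $W_i$. Let $p$ be the resulting equilibrium, and put $\kappa_i = \sum_{b_i \in B_i} p_i(b_i) \cdot b_i \in \Sigma_i$. Each $W_i$ is multi-linear, because $U_i$ is multi-linear and $\hat\kappa_j$ is an affine function of $\kappa_j$. So the expected payoff of player $i$ is $W_i(\kappa)$ under $p$, and $W_i(b_i \mid \kappa)$ after a switch to $b_i$. By \eqref{eq:finite} some switch is profitable, a contradiction.
\hfill \qed

\section{An example and an extension}\label{sec:extension}

\subsection{The order of the two choices}

The proof chooses the tremble first and the finite game second. One might try the opposite order, and take a limit of perfect equilibria of ever larger finite restrictions of $\Gamma$. The following game, which is Example 6 of \citet{BFV} and also appears in FKVZ, shows that such a limit need not be perfect.

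\begin{example}\label{ex:order}
Perfect in finite restrictions, but ruled out. \rm
Let $A_1 = \{ T, D \}$, and let $A_2 = \{ 1, 2, \ldots, \infty \}$ be the one-point compactification of $\na$. Strategies are Borel probability measures with the weak topology, and payoffs are expected payoffs. Player 1 gets $1$ from $D$ and $0$ from $T$. Player 2 gets $0$ from actions $1$ and $\infty$. Any other action $k$ pays him $1/k$ against $T$ and $-1/k^2$ against $D$.
\vskip6pt

If $T$ has probability $q$, such an action $k$ pays $q/k - (1-q)/k^2$. For finitely many given $k$, all these payoffs are negative when $q$ is small. So $(D,1)$ is perfect in every finite restriction that contains it. But for a given $q > 0$ the payoff is positive when $k$ is large, and so no best response in the full game puts weight on action $1$. Hence any $\tau$ with $\tau_1(\{T\}) > 0$ rules out the open set $\{ \sigma \mid \sigma_2(\{1\}) > 0 \}$, which contains $(D,1)$.
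\hfill $\triangleleft$
\end{example}

\subsection{Quasi-concave payoffs}

Multi-linearity is used only in the last paragraph of Step C. We can weaken it by using the map from the proof in \citet{Nash} in place of his theorem. The quoted result is then Brouwer's theorem: a continuous map from a non-empty compact convex subset of $\re^d$ to itself has a fixed point.

\begin{theorem}\label{thm:qc}
Theorem \ref{thm:main} remains true if multi-linearity is replaced by quasi-concavity of $b_i \mapsto U_i(b_i \mid \rho)$, for all $i \in N$ and $\rho \in \Sigma$.
\end{theorem}

\noindent
Proof. \quad
Argue as before up to \eqref{eq:finite}. For $p \in \prod_i \Delta(B_i)$, define $\kappa$ by $\kappa_i = \sum_{b_i} p_i(b_i) \cdot b_i$, and put
$$
g_i(b_i) = \max \{ 0, W_i(b_i \mid \kappa) - W_i(\kappa) \}
\quad \hbox{and} \quad
G_i = \sum_{b_i \in B_i} g_i(b_i).
$$
These numbers depend continuously on $p$. So the map that replaces each $p_i(b_i)$ by $(p_i(b_i) + g_i(b_i))/(1 + G_i)$ has a fixed point, and there $g_i(b_i) = G_i \cdot p_i(b_i)$ for all $i$ and $b_i$. By \eqref{eq:finite}, $G_i > 0$ for some $i$. For this player, every $b_i$ with $p_i(b_i) > 0$ satisfies $U_i(b_i \mid \hat\kappa) > U_i(\kappa_i \mid \hat\kappa)$. As $\kappa_i$ is a convex combination of these $b_i$, this contradicts quasi-concavity.
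\hfill \qed

\section{Summary and conclusion}\label{sec:conclusion}

The existence theorem of FKVZ follows, in full, from Nash's theorem and compactness. A failure of perfection is witnessed on a whole open set by a single profile of mistakes. On a compact strategy space, the absence of perfect equilibria would therefore be witnessed by one tremble and finitely many deviations, which Nash's theorem does not allow. The existence results of FKVZ for finitely additive and for countably additive strategies (their Thms 12 and 15) are instances of Theorem \ref{thm:main}.

\end{document}
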